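\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title{\textbf{Entanglement along the tricritical to critical Ising flow:\\ all twist field form factors and the infrared expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the form factor bootstrap for the branch point twist field and for its $\mathbb{Z}_2$-composite partner along the massless flow from the tricritical to the critical Ising theory. The form factors that couple the two chiralities were known only for four particles. We obtain them for any number of particles as a finite Coulomb gas sum and prove that this solution is unique under the usual regularity conditions. Summing over all particle numbers at low energy gives the infrared expansion of the R\'enyi entropies and of the charged moments. The coefficient of $\ell^{-2}\log\ell$ equals the prediction of $T\bar T$ perturbation theory, which removes a discrepancy left by the four-particle truncation. For R\'enyi index $n\geq5$ this term is dominated by powers $\ell^{-4k/n}$, whose amplitudes we compute exactly. As $n\to\infty$ these amplitudes reproduce the vacuum component of Gaiotto's renormalisation group domain wall.
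\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement of an interval probes a quantum field theory at the scale set by its length $\ell$, and can therefore be used to follow a renormalisation group (RG) flow. If $\rho_A$ is the ground state reduced density matrix of the interval, the R\'enyi entropies $S_n=\frac{1}{1-n}\log\Tr\rho_A^n$ are given by a two-point function of branch point twist fields (BPTFs)~\cite{CC,CCD}. In integrable theories the form factors of these fields obey bootstrap equations~\cite{CCD,CL}. With a mass gap, a few particles suffice to describe large intervals. In a massless theory every particle number contributes at large $\ell$, so exact results require the complete solution.

Rottoli, Ares, Calabrese and Horv\'ath~\cite{RACH} set up this problem for the flow from the tricritical to the critical Ising theory. They found the four-particle form factors that couple right- and left-movers, both for the standard BPTF and for the composite field associated with the spin-flip symmetry. They also compared the four-particle cumulant with first-order $T\bar T$ perturbation theory~\cite{CCH}, which predicts a correction $B_n(M\ell)^{-2}\log M\ell$ to $\log\Tr\rho_A^n$, where $M$ is the crossover scale. Their fits gave $0.016$ and $0.053$ for $n=2$ and $3$, against the predicted $0.00995$ and $0.02096$. They suggested that the unknown higher form factors account for the difference. Twist field form factors have since been studied further in $T\bar T$-deformed massive theories~\cite{CNS,HHJ} and in the sinh-Gordon model~\cite{LN}. To our knowledge, Ref.~\cite{RACH} remains the most complete treatment of this flow.

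In this paper we obtain the form factors of both fields for any number of particles and any integer $n\geq2$. They are given in Eqs.~\eqref{main} and~\eqref{mainmu}. The solution is a sum over signs, a structure that we borrow from the sinh-Gordon form factors of Lukyanov~\cite{Luk} and of Babujian and Karowski~\cite{BK}. From it we derive, for $M\ell\gg1$,
\begin{equation}\label{IR}
\Tr\rho_A^n\propto\ell^{-\frac{1}{12}(n-\frac1n)}\bigg[1+\sum_{2\leq k<n/2}C_{n,k}\Big(\frac{2}{M\ell}\Big)^{4k/n}+\frac{B_n\log M\ell+A_n}{(M\ell)^2}+o(\ell^{-2})\bigg],
\end{equation}
with
\begin{equation}\label{BC}
B_n=\frac{(n^2-1)^2}{36\pi n^3},\qquad
C_{n,2}=\frac{\Gamma(\frac12+\frac1{2n})^4\,\Gamma(\frac12+\frac3{2n})^4}{64\pi^4\cos^2\frac\pi n}.
\end{equation}
The value of $B_n$ is exactly the $T\bar T$ prediction. The terms $C_{n,k}$ are unusual corrections of the type introduced by Cardy and Calabrese~\cite{Unusual}. Their exponents follow from scaling, but their amplitudes depend on the whole crossover and cannot be obtained from infrared perturbation theory. We give a finite formula for each of them, and the analogous expansion for the charged moments. Finally, we show that for $n\to\infty$ the underlying amplitudes are those of the RG domain wall proposed by Gaiotto~\cite{Gaiotto}.

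The statements about form factors are proved. The passage from form factors to Eq.~\eqref{IR} uses the customary assumptions on the spectral series, which we state in Sec.~\ref{sec:IR}. We do not evaluate the constant $A_n$.

Sec.~\ref{sec:flow} recalls the flow and the bootstrap equations. We solve them for the standard field in Sec.~\ref{sec:std} and for the composite field in Sec.~\ref{sec:comp}. The entropies are treated in Sec.~\ref{sec:IR} and the large-$n$ limit in Sec.~\ref{sec:wall}, and we conclude in Sec.~\ref{sec:concl}. Two appendices contain the supporting calculations.

\section{The massless RG flow and its twist fields}\label{sec:flow}

The particles of the flow are right- and left-moving fermions with energies $\frac M2e^{\theta}$ and $\frac M2e^{-\theta'}$. Their scattering amplitudes are~\cite{Zam}
\begin{equation}
S_{RR}=S_{LL}=-1,\qquad S_{RL}(\theta)\equiv S(\theta)=\tanh\Big(\frac\theta2-\frac{\ii\pi}4\Big).
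\end{equation}
We label the standard BPTF $\T_n$ by $\alpha=0$ and the composite field $\T_n^\mu$ by $\alpha=\frac12$. Their two-point functions give $\Tr\rho_A^n$ and the charged moment $\Tr(\rho_A^ne^{\ii\pi Q_A})$, where $Q_A$ is the spin-flip charge of the interval. Their infrared conformal dimensions are~\cite{CC,GS}
\begin{equation}\label{dims}
h=\frac{n^2-1}{48n},\qquad h^\mu=\frac{n^2+2}{48n}.
\end{equation}

Let $F_{r,l}(\theta|\theta')$ be the form factor with $r$ right-movers followed by $l$ left-movers, all in the same replica, normalised by $F_{0,0}=1$. Spin-flip symmetry requires $r+l$ to be even. For $\T_n$, Kramers--Wannier duality requires $r$ and $l$ to be even separately. Other orderings are obtained with the $S$-matrix, and other replicas by shifting rapidities by multiples of $2\pi\ii$~\cite{CCD,CL}. In this way the bootstrap equations of Ref.~\cite{RACH} reduce to three conditions on the Lorentz invariant functions $F_{r,l}$. The first is antisymmetry in the $\theta_i$ and in the $\theta'_j$. The second is the monodromy
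\begin{equation}\label{mono}
\begin{aligned}
F_{r,l}(\theta_1+2\pi\ii n,\dots|\theta')&=(-1)^{r-1}e^{2\pi\ii\alpha}\prod_jS(\theta_1-\theta_j')^{-1}\,F_{r,l}(\theta|\theta'),\\
F_{r,l}(\theta|\dots,\theta'_l-2\pi\ii n)&=(-1)^{l-1}e^{2\pi\ii\alpha}\prod_iS(\theta_i-\theta_l')^{-1}\,F_{r,l}(\theta|\theta').
\end{aligned}
\end{equation}
The third is the kinematic residue,
\begin{equation}\label{res}
-\ii\Res_{\theta_1=\theta_2+\ii\pi}F_{r,l}=F_{r-2,l}(\theta_3,\dots|\theta'),\qquad
-\ii\Res_{\theta'_1=\theta'_2+\ii\pi}F_{r,l}=F_{r,l-2}(\theta|\theta'_3,\dots).
\end{equation}
In the last equation the left-moving pair has been moved past the right-movers, using $S(\theta)S(\theta-\ii\pi)=1$.

The two-point function has the spectral representation
\begin{equation}\label{series}
G(\ell)=\sum_{r,l}\frac1{r!\,l!}\sum_{\nu,\nu'}\int\frac{\dd^r\theta\,\dd^l\theta'}{(2\pi)^{r+l}}\,
\big|F_{r,l}(\theta+2\pi\ii\nu\,|\,\theta'+2\pi\ii\nu')\big|^2e^{-\frac{M\ell}{2}(P+Q)},
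\end{equation}
where $P=\sum_ie^{\theta_i}$, $Q=\sum_je^{-\theta_j'}$, and each replica index $\nu_i,\nu'_j$ runs over $\mathbb{Z}_n$. Throughout the paper we write
\begin{equation}
\omega=e^{\ii\pi/n},\qquad x_i=e^{\theta_i/n},\qquad y_j=e^{-\theta_j'/n},\qquad\gamma_k=2\cos\frac{\pi k}{2n}.
\end{equation}

\section{Form factors of the branch point twist field}\label{sec:std}

\subsection{The minimal form factor}

The interaction between the two chiralities enters through the function
\begin{equation}\label{phi}
\log\phi(\theta)=\frac{\ii}{4}\int_{s_0-\ii\infty}^{s_0+\ii\infty}\frac{e^{s(\theta-\ii\pi n)}\,\dd s}{s\,\sin(\pi ns)\cos\frac{\pi s}2},\qquad0<s_0<\frac1n .
\end{equation}
In App.~\ref{app:phi} we show that $\phi$ is meromorphic and satisfies
\begin{equation}\label{phieq}
\phi(\theta+2\pi\ii n)=-S(\theta)^{-1}\phi(\theta),\qquad
\phi(\theta)\phi(\theta\pm\ii\pi)=\frac{1}{1-\omega^{\pm1/2}e^{\theta/n}} .
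\end{equation}
At bounded $\operatorname{Im}\theta$, it behaves as $\phi\simeq\ii e^{-\theta/2n}$ for $\operatorname{Re}\theta\to+\infty$, while for $\operatorname{Re}\theta\to-\infty$
\begin{equation}\label{phiIR}
\log\phi(\theta)=\sum_{k=1}^{n-1}\frac{e^{k\theta/n}}{k\gamma_k}-\frac{e^{\theta}}{\pi n}(\theta-\ii\pi n-1)+O\big(e^{(n+1)\theta/n}\big).
\end{equation}
The normalised minimal form factor of Ref.~\cite{RACH} is $-\ii e^{\theta/2n}\phi(\theta)$.

We call a solution of the bootstrap equations \emph{regular} if it has two properties.
\begin{itemize}
\item[(a)] The only singularities of $F_{r,l}/\prod_{i,j}\phi(\theta_i-\theta'_j)$ are simple poles at $x_i=\omega^{\pm1}x_j$ and $y_i=\omega^{\pm1}y_j$.
\item[(b)] $F_{r,l}$ stays bounded when the real part of a single rapidity tends to $\pm\infty$, its imaginary part being bounded.
\end{itemize}
The four-particle solutions of Ref.~\cite{RACH} were selected by conditions of this kind and are regular.

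\subsection{Solution for any number of particles}

Assign a charge $\ep_i=\pm1$ to each right-mover and $\ep_j'=\pm1$ to each left-mover, and set
\begin{equation}
a_i=\theta_i-\frac{\ii\pi}2\ep_i,\qquad a'_j=\theta'_j-\frac{\ii\pi}2\ep'_j,\qquad
\Delta_\ep(\theta)=\prod_{i<j}\Big(2\sinh\frac{a_i-a_j}{2n}\Big)^{\ep_i\ep_j}.
\end{equation}
The weight of a configuration is
\begin{equation}\label{W}
W_{\ep,\ep'}=\Big(\frac\ii n\Big)^{\frac{r+l}2}\Delta_\ep(\theta)\,\Delta_{\ep'}(\theta')\prod_{i=1}^r\prod_{j=1}^l\phi(a_i-a'_j)^{\ep_i\ep'_j}.
\end{equation}
With $q=\sum_i\ep_i$ and $q'=\sum_j\ep'_j$, the form factors of $\T_n$ are
\begin{equation}\label{main}
\boxed{\;F_{r,l}(\theta|\theta')=\sum_{\ep,\ep':\;q=q'=0}W_{\ep,\ep'}\;}
\end{equation}
We now verify that this is a regular solution.

\emph{Poles.} The second relation in Eq.~\eqref{phieq} gives
\begin{equation}\label{poly}
\phi(a_i-a'_j)^{\ep_i\ep'_j}=\phi(\theta_i-\theta'_j)\times
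\begin{cases}1,&\ep_i=\ep'_j,\\ 1-\omega^{-\ep_i/2}x_iy_j,&\ep_i\neq\ep'_j.\end{cases}
\end{equation}
After dividing by $\prod\phi(\theta_i-\theta_j')$, singularities can therefore come only from opposite charges in $\Delta_\ep$ or $\Delta_{\ep'}$. These are the poles allowed by (a).

\emph{Exchange.} The exponents in $\Delta_\ep$ are $\pm1$. Hence $W$ changes sign when two particles of the same chirality are exchanged together with their charges, and the sum is antisymmetric. It depends only on rapidity differences, so it is Lorentz invariant.

\emph{Monodromy.} Under $\theta_1\to\theta_1+2\pi\ii n$, the factor $\Delta_\ep$ acquires $(-1)^{r-1}$. By Eqs.~\eqref{phieq} and~\eqref{poly}, each left-mover contributes $-S(\theta_1-\theta'_j)^{-1}$. Thus
\begin{equation}\label{Wmono}
W_{\ep,\ep'}\longrightarrow(-1)^{r-1}(-1)^l\prod_jS(\theta_1-\theta_j')^{-1}\,W_{\ep,\ep'} ,
\end{equation}
which is Eq.~\eqref{mono} for $\alpha=0$ and even $l$. The shift of $\theta'_l$ works in the same way.

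\emph{Residue.} For $n\geq2$, only the terms with $(\ep_1,\ep_2)=(+,-)$ are singular at $\theta_1=\theta_2+\ii\pi$. In these terms $a_1=a_2$ at the pole, so every factor linking particle 1 to a third particle cancels the corresponding factor of particle 2. The remaining factor $(\ii/n)/(2\sinh\frac{a_1-a_2}{2n})$ has residue $\ii$, and removing the pair does not change $q$. This proves Eq.~\eqref{res} for right-movers. The argument for left-movers is identical.

\emph{Growth.} Let $t=\operatorname{Re}\theta_1$. The asymptotics of $\phi$ give
\begin{equation}\label{growth}
|W_{\ep,\ep'}|=O\big(e^{(\ep_1q-1)|t|/2n}\big)\ \ (t\to-\infty),\qquad
|W_{\ep,\ep'}|=O\big(e^{(\ep_1q-\ep_1q'-1)t/2n}\big)\ \ (t\to+\infty),
\end{equation}
and similarly for left-movers. For $q=q'=0$ both estimates decay, which proves (b).

At two particles, Eq.~\eqref{main} gives the Ising form factor~\cite{CCD}
\begin{equation}\label{w}
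w(\theta)=\frac{\ii}{2n}\bigg[\frac1{\sinh\frac{\theta-\ii\pi}{2n}}+\frac1{\sinh\frac{\theta+\ii\pi}{2n}}\bigg].
\end{equation}
For $r=l=2$, let $\sigma_{1,2}$ and $\bar\sigma_{1,2}$ be the elementary symmetric polynomials in $x_1,x_2$ and in $y_1,y_2$. The four terms of the sum add up to
\begin{equation}
F_{2,2}=w(\theta_1-\theta_2)\,w(\theta'_1-\theta'_2)\Big[1-\frac{\sigma_1\bar\sigma_1}{\gamma_1}+\sigma_2\bar\sigma_2\Big]\prod_{i,j}\phi(\theta_i-\theta_j'),
\end{equation}
which is the solution of Ref.~\cite{RACH}. The cluster property also holds for all $r$ and $l$. When the right-movers are boosted to $+\infty$, neutrality makes the product of the $\phi$'s in Eq.~\eqref{W} tend to one, so $F_{r,l}\to F_{r,0}F_{0,l}$.

\subsection{Uniqueness}\label{sec:unique}

We treat both values of $\alpha$ together. Take two regular solutions that agree for fewer than $r+l$ particles. Let $R$ be the difference of their $(r,l)$ form factors, divided by $\prod\phi(\theta_i-\theta'_j)$. By Eq.~\eqref{res} and antisymmetry, $R$ has no poles.

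Suppose that $r\geq1$. Since $r+l$ is even, Eqs.~\eqref{mono} and~\eqref{phieq} show that $x_1^{\alpha-1/2}R$ is single-valued in $x_1$. Condition (b) gives $R=O(1)$ as $x_1\to0$ and $R=O(x_1^{l/2})$ as $x_1\to\infty$. Hence $x_1^{\alpha-1/2}R$ is a polynomial in $x_1$ of degree at most $\alpha+\frac{l-1}2$. By antisymmetry it vanishes at the $r-1$ points $x_2,\dots,x_r$. The same reasoning applies to $y_1$, so $R\neq0$ requires
\begin{equation}\label{ineq}
2r\leq l+1+2\alpha\quad(\text{if }r\geq1),\qquad2l\leq r+1+2\alpha\quad(\text{if }l\geq1).
\end{equation}
For $\alpha=0$, the only pair with $r+l$ even and positive is $(1,1)$, which duality excludes. By induction, Eq.~\eqref{main} is the only regular solution for the standard BPTF.

\section{Form factors of the $\mathbb{Z}_2$-composite branch point twist field}\label{sec:comp}

The composite field is built from the same weights:
\begin{equation}\label{mainmu}
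F^\mu_{r,l}(\theta|\theta')=
\begin{cases}
\displaystyle\sum_{q=q'=0}W_{\ep,\ep'}\exp\Big[\frac1{2n}\Big(\sum_i\ep_ia_i-\sum_j\ep'_ja'_j\Big)\Big],&r,l\text{ even},\\[3ex]
\displaystyle\sum_{q=q'=1}W_{\ep,\ep'},&r,l\text{ odd}.
\end{cases}
\end{equation}
The checks of Lorentz invariance, poles, exchange and residues are unchanged, because an annihilating pair drops out of the exponential. The extra minus sign required by Eq.~\eqref{mono} comes from the exponential in the even sector, and from the factor $(-1)^l$ of Eq.~\eqref{Wmono} in the odd sector. Boundedness follows from Eq.~\eqref{growth}. In the even sector the exponential grows at most as $e^{|t|/2n}$, and in the odd sector neither exponent is positive. Thus Eq.~\eqref{mainmu} is a regular solution with $\alpha=\frac12$.

The first form factors are $F^\mu_{2,0}=w^\mu(\theta_1-\theta_2)$, where
\begin{equation}
w^\mu(\theta)=\frac{\ii}{2n}\Big[\coth\frac{\theta-\ii\pi}{2n}+\coth\frac{\theta+\ii\pi}{2n}\Big],
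\end{equation}
together with
\begin{gather}
F^\mu_{1,1}=\frac\ii n\,\phi(\theta-\theta'),\label{F11}\\
F^\mu_{2,2}=w^\mu(\theta_1-\theta_2)\,w^\mu(\theta'_1-\theta'_2)\Big[1+\sigma_2\bar\sigma_2-\gamma_1\frac{\sigma_2\bar\sigma_1^2+\bar\sigma_2\sigma_1^2-\gamma_1^2\sigma_2\bar\sigma_2}{\sigma_1\bar\sigma_1}\Big]\prod_{i,j}\phi(\theta_i-\theta'_j).\label{F22mu}
\end{gather}
For $\alpha=\frac12$, the inequalities~\eqref{ineq} allow only $(r,l)=(1,1)$ and $(2,2)$, with $R$ proportional to $1$ and to $(x_1-x_2)(y_1-y_2)$ respectively. A regular solution is therefore fixed by $F^\mu_{1,1}$ and $F^\mu_{2,2}$. Eq.~\eqref{F22mu} is the solution of Ref.~\cite{RACH}, where the free constant was chosen to give the disorder field at $n=1$.

The odd sector was taken to vanish in Ref.~\cite{RACH}, but it must be included. It is already present for the disorder field of a single replica~\cite{DMS}. Moreover, at low energy the field must become the Ising composite field. The form factors of the latter are Pfaffians of $w^\mu$~\cite{HC}, and in the massless limit the entry for a pair of opposite chiralities is $w^\mu(+\infty)=\ii/n\neq0$. This fixes the constant in Eq.~\eqref{F11}.

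The two sectors are related by clustering. For even $r,l\geq2$,
\begin{equation}\label{soft}
\lim_{\theta_r\to-\infty,\;\theta'_1\to+\infty}F^\mu_{r,l}=\frac\ii n\,F^\mu_{r-1,l-1}(\theta_1,\dots,\theta_{r-1}|\theta'_2,\dots,\theta'_l).
\end{equation}
Indeed, only the terms with $\ep_r=\ep'_1=-1$ survive the limit. In these terms the $\sinh$ factors of the two soft particles cancel the exponential in Eq.~\eqref{mainmu}.

\section{R\'enyi entropies and charged moments in the infrared}\label{sec:IR}

The series~\eqref{series} is defined with an infrared cut-off on the energies of the particles~\cite{DMS,RACH}. As is usual in form factor calculations, we assume that it represents the correlator. We also assume that it can be expanded term by term at large $M\ell$, with the cut-off removed at the end. Whenever the form factors are those of fields of the Ising conformal field theory (CFT), we evaluate the sum as the corresponding CFT correlator.

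\subsection{Low-energy expansion of the form factors}

The following steps apply to both twist fields. Put $L=\log(M\ell/2)$ and $\eta=(2/M\ell)^{2/n}$, and shift $\theta_i\to\theta_i-L$, $\theta'_j\to\theta'_j+L$. The exponential in Eq.~\eqref{series} becomes $e^{-P-Q}$, and $\ell$ now enters the form factors only through the $\phi$'s. Define
\begin{equation}
J_k=\sum_i\ep_ie^{ka_i/n},\qquad\bar J_k=\sum_j\ep'_je^{-ka'_j/n}.
\end{equation}
By Eq.~\eqref{phiIR},
\begin{equation}\label{gauss}
\prod_{i,j}\phi(a_i-a'_j-2L)^{\ep_i\ep'_j}=\exp\bigg[\sum_{k=1}^{n-1}\eta^k\frac{J_k\bar J_k}{k\gamma_k}+\eta^n\Big(\frac{2L}{\pi n}J_n\bar J_n+Y\Big)+O(\eta^{n+1})\bigg],
\end{equation}
where $Y$ does not depend on $L$. Since $\ep e^{\mp\ii\pi\ep/2}=\mp\ii$, we have $J_n\bar J_n=PQ$ for every choice of charges and replicas. This term therefore factors out of the sum over charges:
\begin{equation}\label{Fexp}
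F_{r,l}=\sum_{k=0}^n\eta^kF_{r,l}^{(k)}+\frac{2L}{\pi n}\,\eta^nPQ\,F^{(0)}_{r,l}+O(L\eta^{n+1}).
\end{equation}
The $F^{(k)}$ do not depend on $\ell$, and the $F^{(0)}$ are the form factors of the Ising twist field (see App.~\ref{app:desc}).

Let $G_0(\ell)$ be the Ising correlator. Denote by $[X]$ the spectral sum of $Xe^{-P-Q}$, divided by that of $|F^{(0)}|^2e^{-P-Q}$. For $k<n$, shifting the replica indices of all right-movers by one multiplies $F^{(k)}$ by $\omega^{2k}$. The sum over replicas then gives $[F^{(k)}\overline{F^{(k')}}]=0$ for distinct $k,k'<n$. We obtain
\begin{equation}\label{ratio}
\frac{G}{G_0}=\sum_{0\leq k\leq n/2}\eta^{2k}\big[|F^{(k)}|^2\big]+\eta^n\Big(\frac{4L}{\pi n}\big[PQ\,|F^{(0)}|^2\big]+2\operatorname{Re}\big[F^{(n)}\overline{F^{(0)}}\big]\Big)+o(\eta^n).
\end{equation}
Since $\eta^n=4/(M\ell)^2$, this has the form~\eqref{IR} with $C_{n,k}=[|F^{(k)}|^2]$. For even $n$, the term $k=n/2$ is absorbed in $A_n$.

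\subsection{The logarithmic correction and $T\bar T$ perturbation theory}

The spectral sum of $|F^{(0)}|^2e^{-sP-s'Q}$ is the Ising correlator at general separation, and is proportional to $(ss')^{-2h}$. Differentiating in $s$ and $s'$ gives $[PQ\,|F^{(0)}|^2]=4h^2$. With Eq.~\eqref{dims} we find
\begin{equation}\label{B}
B_n=\frac{64h^2}{\pi n}=\frac{(n^2-1)^2}{36\pi n^3},\qquad
B^\mu_n=\frac{64(h^\mu)^2}{\pi n}=\frac{(n^2+2)^2}{36\pi n^3}.
\end{equation}
The first expression coincides, for every $n$, with the perturbative result of Ref.~\cite{CCH} as specialised to this flow in Ref.~\cite{RACH}.

We can also see how this coefficient is distributed among the cumulants. Let $c_{r,l}$ be the part of $\log G$ with $r$ right-movers and $l$ left-movers. In the notation of Ref.~\cite{RACH}, $c_{r,0}\simeq-\frac12z_r\log\ell$. The $r$-particle cumulant thus contributes $z_r/2$ to the average of $P$, and the $l$-particle cumulant contributes $z_l/2$ to that of $Q$. Taking the logarithm of Eq.~\eqref{ratio} order by order in the particle numbers, we find that $c_{r,l}$ contains the term
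\begin{equation}\label{Brl}
\frac{4z_rz_l}{\pi n}\,\frac{\log M\ell}{(M\ell)^2}.
\end{equation}
The four-particle truncation therefore amounts to replacing $4h$ in Eq.~\eqref{B} by
\begin{equation}
z_2=\frac{n}{(2\pi)^2}\sum_{\nu=0}^{n-1}\int\dd\theta\,|w(\theta+2\pi\ii\nu)|^2 .
\end{equation}
For $n=2$ and $3$, Eq.~\eqref{w} simplifies to $w=\ii\sinh\frac{(n-1)\theta}{2n}/(\sqrt n\cosh\frac\theta2)$, and the sum over $\nu$ equals $\cosh\frac{(n-1)\theta}{n}/(2\cosh^2\frac\theta2)$. This gives $z_2=1/(2\pi)$ and $z_2=2/(\sqrt3\pi)$ respectively, and hence the following coefficients.
\begin{center}
\begin{tabular}{cccc}
\hline
$n$&fit of $c_{2,2}$ in~\cite{RACH}&exact $c_{2,2}$, Eq.~\eqref{Brl}&all particles, equal to $T\bar T$\\
\hline
2&$0.016$&$1/(2\pi^3)=0.0161\ldots$&$1/(32\pi)$\\
3&$0.053$&$16/(9\pi^3)=0.0573\ldots$&$16/(243\pi)$\\
\hline
\end{tabular}
\end{center}
The fit for $n=3$ omits a term of order $\ell^{-8/3}$, which may explain the small remaining difference. The disagreement with perturbation theory is thus an effect of the truncation, as suggested in Ref.~\cite{RACH}.

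\subsection{Unusual corrections}

For $k<n/2$, the functions $F^{(k)}$ are the form factors of Ising fields located at the branch point. These fields are labelled by pairs of sets $\lambda,\lambda'$. Each set consists of an even number of distinct fermion modes $m$ that add up to $k$, with $m\in\{\frac12,\frac32,\dots\}$ for $\T_n$ and $m\in\{0,1,\dots\}$ for $\T_n^\mu$.

To write their coefficients, let $\xi(u)=\sum_{k\geq1}\xi_ku^k$ and define
\begin{equation}\label{bdef}
u^{\frac12+\alpha}v^{\frac12-\alpha}\,\frac{e^{\xi(u)-\xi(v)}-1}{u-v}=\sum_{m,m'}\beta_{mm'}u^mv^{m'},\qquad
b_{mm'}=\omega^{\frac{m'-m}2}\beta_{mm'}-\omega^{\frac{m-m'}2}\beta_{m'm}.
\end{equation}
Let $b_\lambda$ be the submatrix of $b$ with indices in $\lambda$. On polynomials in $\xi_1,\dots,\xi_{n-1}$, introduce the Hermitian form in which distinct monomials are orthogonal and
\begin{equation}\label{form}
\Big(\prod_k\xi_k^{N_k},\prod_k\xi_k^{N_k}\Big)=\prod_k\frac{N_k!}{(k\gamma_k)^{N_k}} .
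\end{equation}
In App.~\ref{app:desc} we show that the normalised field labelled by $\lambda,\lambda'$ appears, up to a phase, with the amplitude $(2/M)^{2k/n}U_{\lambda\lambda'}$, where
\begin{equation}\label{U}
U_{\lambda\lambda'}=(\Pf b_\lambda,\Pf b_{\lambda'})\prod_{m\in\lambda}d_m\prod_{m\in\lambda'}d_m,\qquad
d_m=\frac{\Gamma(\frac12+\frac mn)}{\sqrt{2\pi}}\ \ (m>0),\quad d_0=1 .
\end{equation}
These fields are orthonormal, so that
\begin{equation}\label{C}
C_{n,k}=\sum_{\lambda,\lambda'}|U_{\lambda\lambda'}|^2 .
\end{equation}

For the standard field there is no admissible set with $k=1$, and there is exactly one with $k=2$ and one with $k=3$. Eq.~\eqref{bdef} gives
\begin{equation}
b_{\frac32\frac12}=(\omega^{-\frac12}-\omega^{\frac12})\xi_2+\tfrac12\gamma_1\xi_1^2,\qquad
b_{\frac52\frac12}=(\omega^{-1}-\omega)\big(\xi_3+\tfrac16\xi_1^3\big)+\gamma_2\xi_1\xi_2 .
\end{equation}
Using $\gamma_2=\gamma_1^2-2$ and $\gamma_3=\gamma_1^3-3\gamma_1$, their squared norms are
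\begin{equation}
\frac{2-\gamma_2}{2\gamma_2}+\frac12=\frac1{\gamma_2},\qquad
(4-\gamma_2^2)\Big(\frac1{3\gamma_3}+\frac1{6\gamma_1^3}\Big)+\frac{\gamma_2}{2\gamma_1}=\frac1{\gamma_3}.
\end{equation}
Therefore
\begin{equation}
C_{n,2}=\frac{(d_{1/2}d_{3/2})^4}{\gamma_2^2},\qquad C_{n,3}=\frac{(d_{1/2}d_{5/2})^4}{\gamma_3^2},
\end{equation}
and the first of these is the value announced in Eq.~\eqref{BC}. The corresponding field is $T\bar T$ placed at the branch point. For $n\geq5$ it gives the leading correction to the R\'enyi entropy, $-\frac{C_{n,2}}{n-1}(2/M\ell)^{8/n}$.

For the composite field the set $\{1,0\}$ is admissible already at $k=1$, with $b_{10}=\omega^{-1/2}\xi_1$. The charged moment is then
\begin{equation}
\Tr(\rho_A^ne^{\ii\pi Q_A})\propto\ell^{-4h^\mu}\bigg[1+\sum_{1\leq k<n/2}C^\mu_{n,k}\Big(\frac2{M\ell}\Big)^{4k/n}+\frac{B_n^\mu\log M\ell+A_n^\mu}{(M\ell)^2}+o(\ell^{-2})\bigg],
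\end{equation}
with $C^\mu_{n,k}$ given by Eq.~\eqref{C} at $\alpha=\frac12$. In particular,
\begin{equation}
C^\mu_{n,1}=\frac{\Gamma(\frac12+\frac1n)^4}{16\pi^2\cos^2\frac\pi{2n}} ,
\end{equation}
which is the amplitude of the leading correction for every $n\geq3$.

\section{Large-$n$ limit and the RG domain wall}\label{sec:wall}

The limit $n\to\infty$ provides an independent test of the amplitudes at every level. If $z$ is the position relative to the branch point, the cone is a cylinder in the coordinate $\frac1n\log z$. The crossover at $|z|\sim1/M$ occupies a region of width of order $1/n$ on this cylinder. One therefore expects it to become a sharp interface between the two CFTs, with the tricritical side in its vacuum. A related picture for gapped theories, where the interface is a boundary, appears in Ref.~\cite{CLR}.

For our flow, Gaiotto's proposal for this interface~\cite{Gaiotto} is the following. Take three copies of $\widehat{su}(2)_1$. The Ising chiral algebra is the coset of the first two copies by their diagonal $\widehat{su}(2)_2$. The tricritical one is the coset of this $\widehat{su}(2)_2$ and the third copy by the total $\widehat{su}(2)_3$. Let $\Omega$ exchange the second and third copies. Up to an overall normalisation, the wall maps the tricritical vacuum to $\sum\langle\lambda|\Omega|\lambda'\rangle\,|\lambda\rangle\otimes\overline{|\lambda'\rangle}$, where $|\lambda\rangle$ runs over an orthonormal basis of the Ising vacuum module. We show that, in the fermionic basis and for the standard BPTF,
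\begin{equation}\label{wall}
\lim_{n\to\infty}U_{\lambda\lambda'}=\langle\lambda|\Omega|\lambda'\rangle\qquad\text{for all }\lambda,\lambda' .
\end{equation}

Represent the three copies by chiral bosons $X_1,X_2,X_3$. The fields $\psi^\pm=e^{\pm\ii(X_1-X_2)/\sqrt2}$ form a Dirac fermion, whose current has modes $j_k$ with $[j_k,j_{-k}]=k$. The Ising fermion is $\psi=(\psi^++\psi^-)/\sqrt2$, and $|\lambda\rangle=\prod_{m\in\lambda}\psi_{-m}|0\rangle$. The charged components of $|\lambda\rangle$ carry momentum along $X_1-X_2$, and those of $\Omega|\lambda'\rangle$ along $X_1-X_3$. Hence only the neutral components contribute to the overlap.

The neutral component of $|\lambda\rangle$ is encoded in the polynomial $\langle0|e^{\sum_k\xi_kj_k}|\lambda\rangle$, under which $j_{-k}$ corresponds to $k\xi_k$. In the cylinder normalisation,
\begin{equation}
\langle0|e^{\sum_k\xi_kj_k}\psi^+(u)\psi^-(v)|0\rangle=e^{\xi(u)-\xi(v)}\frac{\sqrt{uv}}{u-v}.
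\end{equation}
By Wick's theorem and Eq.~\eqref{bdef}, the polynomial is therefore $2^{-|\lambda|/2}\Pf b_\lambda$ at $\omega=1$, where $|\lambda|$ is the number of modes. The currents of $X_1-X_2$ and $X_1-X_3$ satisfy $[j_k,\Omega j_{-k}\Omega]=k/2$. Their overlap is thus the form~\eqref{form} with every $\gamma_k$ replaced by $2$. As $n\to\infty$ we have $\omega\to1$, $\gamma_k\to2$ and $d_m\to2^{-1/2}$, which proves Eq.~\eqref{wall}.

For example, the amplitude of $T\bar T$ tends to $1/8$, so $C_{n,2}\to1/64$. Gaiotto's construction makes no use of integrability, and our calculation makes no use of the cosets. Their agreement supports both the all-particle solution and the proposed wall, for the one flow in the minimal series that is furthest from the perturbative regime.

\section{Conclusions}\label{sec:concl}

We have found all the form factors of the standard and composite twist fields along the tricritical to critical Ising flow, and we have determined the freedom left by the bootstrap equations. The low-energy expansion of the solution can be summed over all particle numbers. It reproduces $T\bar T$ perturbation theory exactly and gives the amplitudes of all the unusual corrections that decay more slowly than $\ell^{-2}$. At large $n$ it yields the vacuum component of the RG domain wall.

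Several questions remain open. We have not proved the convergence of the spectral series, nor summed it in the ultraviolet. The constants $A_n$ and $A_n^\mu$ are defined by Eq.~\eqref{ratio} but have not been evaluated. Our results hold for integer $n\geq2$, and the von Neumann entropy requires both a continuation in $n$ and higher orders in $1/M\ell$. It would also be interesting to extend the solution to the other flows between minimal models, where the scattering is not diagonal.

\appendix

\section{Properties of the minimal form factor}\label{app:phi}

The integral~\eqref{phi} converges for $-\frac\pi2<\operatorname{Im}\theta<2\pi n+\frac\pi2$, so $\phi$ has neither zeros nor poles in this strip. For $\operatorname{Re}\theta<0$ we close the contour to the right and find
\begin{align}
\log\phi(\theta+2\pi\ii n)-\log\phi(\theta)&=-\frac12\int\frac{e^{s\theta}\,\dd s}{s\cos\frac{\pi s}2}=-2\ii\arctan e^\theta,\\
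\log\phi(\theta)+\log\phi(\theta+\ii\pi)&=\frac\ii2\int\frac{e^{s(\theta+\ii\pi/2-\ii\pi n)}\,\dd s}{s\sin\pi ns}=-\log\big(1-\omega^{1/2}e^{\theta/n}\big).
\end{align}
Since $-S(\theta)=e^{2\ii\arctan e^\theta}$, these are the relations~\eqref{phieq}. The relation with the lower sign follows from $\theta\to\theta-\ii\pi$. The first relation continues $\phi$ meromorphically to the whole plane, with all zeros and poles on the imaginary axis.

For $\operatorname{Re}\theta\to-\infty$, the simple poles of the integrand at $s=k/n$ with $k<n$ give the sum in Eq.~\eqref{phiIR}. The double pole at $s=1$ gives the next term, and the pole at $s=(n+1)/n$ gives the remainder. For $\operatorname{Re}\theta\to+\infty$, the double pole at $s=0$ gives $\log\phi\simeq-(\theta-\ii\pi n)/2n$. Both expansions are compatible with the first relation in Eq.~\eqref{phieq}, so they hold at any bounded $\operatorname{Im}\theta$.

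\section{Infrared fields at the branch point}\label{app:desc}

Here we derive Eqs.~\eqref{U} and~\eqref{C}. We write $w_\alpha$ for $w$ or $w^\mu$, and we first take $r$ and $l$ even.

\subsection{Decomposition of the form factors}

For $q=0$, the Cauchy determinant identity gives
\begin{equation}
\Delta_\ep(\theta)=\Pf\bigg[\frac{\delta_{\ep_i,-\ep_j}}{2\sinh\frac{a_i-a_j}{2n}}\bigg],
\end{equation}
and the right-hand side vanishes if $q\neq0$. Each index appears once in each term of a Pfaffian, so the sum over charges can be performed entry by entry. Using Eq.~\eqref{bdef}, we obtain
\begin{equation}\label{pf}
\begin{aligned}
\Big(\frac\ii n\Big)^{\frac r2}\sum_{q=0}\Delta_\ep\,e^{\frac\alpha n\sum_i\ep_ia_i+\sum_k\xi_kJ_k}
&=\Pf\Big[w_\alpha(\theta_i-\theta_j)+\frac\ii n\sum_{m,m'}b_{mm'}x_i^mx_j^{m'}\Big]\\
&=\sum_\lambda\Big(\frac\ii n\Big)^{\frac{|\lambda|}2}\Pf(b_\lambda)\,\Phi_\lambda(\theta).
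\end{aligned}
\end{equation}
The second line is the minor expansion of the Pfaffian of a sum, with
\begin{equation}
\Phi_\lambda(\theta)=\sum_{I\subset\{1,\dots,r\},\;|I|=|\lambda|}\operatorname{sgn}(I,I^c)\,\det\big[x_i^m\big]_{i\in I,\,m\in\lambda}\;\Pf\big[w_\alpha(\theta_i-\theta_j)\big]_{i,j\in I^c}.
\end{equation}
At $\xi=0$ this is the Pfaffian form factor of the Ising theory~\cite{CD,HC}, which identifies $F^{(0)}$. For left-movers the same formula holds with $x_i$ replaced by $y_j$ and with $\ii/n$ and $b$ conjugated. We call the resulting functions $\bar\Phi_{\lambda'}$.

The factor $\exp(\sum_k\eta^kJ_k\bar J_k/k\gamma_k)$ in Eq.~\eqref{gauss} is obtained by pairing $e^{\sum_k\eta^k\xi_kJ_k}$ with $e^{\sum_k\xi_k\bar J_k}$ according to Eq.~\eqref{form}. If $\xi_k$ has weight $k$, then $\Pf b_\lambda$ is homogeneous of weight $\sum_{m\in\lambda}m$. For $k<n$ we therefore have
\begin{equation}\label{Fk}
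F^{(k)}=\sum_{\lambda,\lambda'}(\Pf b_\lambda,\Pf b_{\lambda'})\Big(\frac\ii n\Big)^{\frac{|\lambda|}2}\Big(\frac{-\ii}n\Big)^{\frac{|\lambda'|}2}\Phi_\lambda(\theta)\,\bar\Phi_{\lambda'}(\theta'),
\end{equation}
where the modes in each set add up to $k$.

\subsection{Normalisation}

Let $\psi$ be the chiral Ising fermion, normalised by $\langle\psi(\tau)\psi(0)\rangle=1/(2\pi\tau)$. Near a twist field $\T$ it has the expansion
\begin{equation}\label{ope}
\psi(z)\T(0)=\frac1{\sqrt{2\pi n}}\sum_mz^{\frac mn-\frac12}(\psi_{-m}\T)(0),\qquad\{\psi_m,\psi_{m'}\}=\delta_{m+m',0},
\end{equation}
where the $\psi_m$ are the modes on the covering plane $z^{1/n}$.

We compute the same expansion from the form factors. Insert $\psi$ at Euclidean time $-\tau$, between the twist field and the particles $\theta_1,\theta_2,\dots$. Its annihilation part is regular at $\tau=0$. Its creation part gives
\begin{equation}\label{create}
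\int\frac{\dd\theta}{2\pi}\,\sqrt p\,e^{-p\tau}\,F^{(0)}(\theta,\theta_1,\theta_2,\dots),\qquad p=\frac M2e^\theta .
\end{equation}
The singular terms come from large $\theta$, where
\begin{equation}
w_\alpha(\theta-\theta_i)=\frac{2\ii}n\sum_m\cos\frac{\pi m}n\;e^{-m\theta/n}x_i^m ,
\end{equation}
with the term $m=0$ halved. Expand the Pfaffian along its first row and use $\Gamma(\frac12-t)\Gamma(\frac12+t)=\pi/\cos\pi t$. For $0<m<n/2$, Eq.~\eqref{create} then contains the term
\begin{equation}
\frac\ii n\Big(\frac M2\Big)^{\frac mn}\frac{\tau^{\frac mn-\frac12}}{\Gamma(\frac12+\frac mn)}\,\Phi_{\{m\}}(\theta_1,\theta_2,\dots).
\end{equation}
Comparison with Eq.~\eqref{ope} shows that, up to a phase, $n^{-1/2}\Phi_{\{m\}}$ is the form factor of $d_m(2/M)^{m/n}\psi_{-m}\T$. For $m=0$ the factor one half gives instead $\sqrt2\,\psi_0\T$, which is normalised because $\psi_0^2=\frac12$. This is why $d_0=1$.

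The step can be iterated. When one argument of $\Phi_\lambda$ is large, the coefficient of $e^{-m\theta/n}$ for a new mode $m$ is again proportional to $\Phi_{\lambda\cup\{m\}}$, with the same factor up to a sign. Thus $n^{-|\lambda|/2}\Phi_\lambda$ corresponds to $(2/M)^{k/n}\prod_{m\in\lambda}d_m$ times the normalised descendant with modes $\lambda$. Together with Eq.~\eqref{Fk}, this gives Eq.~\eqref{U}.

For the composite field we must also consider odd $r$ and $l$. The Ising Pfaffian satisfies Eq.~\eqref{soft}, because in that limit the two soft particles give adjacent rows with equal entries and mutual entry $\ii/n$. The limit commutes with the expansions in $\eta$ and in large rapidity used above. The identification of $F^{(k)}$ therefore extends from the even to the odd sector.

Finally, the $n$-sheeted surface is uniformised by $(z/(\ell-z))^{1/n}=(z/\ell)^{1/n}(1+O(z))$. Apart from a dilatation, this coordinate differs from $z^{1/n}$ by the covering Virasoro modes $L_n,L_{2n},\dots$, which annihilate all states of level $k<n$. Relative to $G_0$, the two-point functions of the normalised descendants are then their inner products multiplied by $\ell^{-4k/n}$. They are diagonal in $\lambda$ and $\lambda'$, which proves Eq.~\eqref{C}.

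\begin{thebibliography}{99}
\bibitem{CC} P.~Calabrese and J.~Cardy, J. Stat. Mech. (2004) P06002.
\bibitem{CCD} J.~L.~Cardy, O.~A.~Castro-Alvaredo and B.~Doyon, J. Stat. Phys. \textbf{130} (2008) 129, arXiv:0706.3384.
\bibitem{CL} O.~A.~Castro-Alvaredo and E.~Levi, J. Phys. A \textbf{44} (2011) 255401, arXiv:1103.2069.
\bibitem{RACH} F.~Rottoli, F.~Ares, P.~Calabrese and D.~X.~Horv\'ath, \emph{Entanglement entropy along a massless renormalisation flow: the tricritical to critical Ising crossover}, arXiv:2309.17199.
\bibitem{CCH} B.~Chen, L.~Chen and P.-X.~Hao, Phys. Rev. D \textbf{98} (2018) 086025.
\bibitem{CNS} O.~A.~Castro-Alvaredo, S.~Negro and F.~Sailis, JHEP \textbf{11} (2023) 129, arXiv:2306.11064.
\bibitem{HHJ} M.~He, J.~Hou and Y.~Jiang, JHEP \textbf{03} (2024) 056.
\bibitem{LN} M.~Lashkevich and A.~Nesturov, arXiv:2508.12878.
\bibitem{Luk} S.~Lukyanov, Mod. Phys. Lett. A \textbf{12} (1997) 2543.
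\bibitem{BK} H.~Babujian and M.~Karowski, J. Phys. A \textbf{35} (2002) 9081.
\bibitem{Unusual} J.~Cardy and P.~Calabrese, J. Stat. Mech. (2010) P04023, arXiv:1002.4353.
\bibitem{Gaiotto} D.~Gaiotto, JHEP \textbf{12} (2012) 103, arXiv:1201.0767.
\bibitem{Zam} Al.~B.~Zamolodchikov, Nucl. Phys. B \textbf{358} (1991) 524.
\bibitem{GS} M.~Goldstein and E.~Sela, Phys. Rev. Lett. \textbf{120} (2018) 200602.
\bibitem{DMS} G.~Delfino, G.~Mussardo and P.~Simonetti, Phys. Rev. D \textbf{51} (1995) R6620, arXiv:hep-th/9410117.
\bibitem{HC} D.~X.~Horv\'ath and P.~Calabrese, JHEP \textbf{11} (2020) 131.
\bibitem{CLR} G.~Y.~Cho, A.~W.~W.~Ludwig and S.~Ryu, Phys. Rev. B \textbf{95} (2017) 115122.
\bibitem{CD} O.~A.~Castro-Alvaredo and B.~Doyon, J. Stat. Phys. \textbf{134} (2009) 105.
\end{thebibliography}

\end{document}
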